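\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\setlist{nosep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\nmin}{n_{\min}}
\newcommand{\nmax}{n_{\max}}

\title{Exact batch simulation of stochastic chemical reaction networks\\
with two constant-rate clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{chemical reaction network} is a list of reactions, such as $A+B\to C$,
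among finitely many species. Gillespie's algorithm samples its stochastic
dynamics and needs time $\Omega(\ell)$ for $\ell$ reactions. Petrack and Doty
proved that the configuration at a given time can be sampled from the same
distribution in time sublinear in $\ell$. Their proof transforms the network,
computes the distribution of collision-free run lengths, and recovers the
elapsed time by adaptive rejection sampling from a hypoexponential distribution.

We give a short proof that needs none of these steps. Our algorithm runs two
Poisson clocks whose rates are constant within each batch. One draws reactants
without replacement, and its events are processed together. The other rings
rarely and supplies whatever propensity the first one missed. The resulting
bound is also stronger. For a fixed network with about $n$ molecules and bounded
slowdown factor, the expected time is $O(1+\ell/\sqrt n)$ for every $\ell$.
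The earlier theorem reaches $\tilde O(\ell/\sqrt n)$ only for $\ell\ge n^{5/4}$.
\end{abstract}

\section{Introduction}

A \emph{chemical reaction network} (\emph{CRN}) describes a well-mixed solution
by the counts of its species and the reactions that change them. In the
stochastic model each reaction fires at a rate, its \emph{propensity}, which is
proportional to the number of ways of choosing its reactants. For example,
$A+B\to C$ with rate constant $k$ fires in volume $v$ at rate
$k\cdot\#A\cdot\#B/v$. The Gillespie algorithm~\cite{gillespie77} generates this
Markov chain one reaction at a time. We consider the problem of sampling the
configuration at time $t$, exactly, without visiting every configuration on the
way.

\subsection{Related work on exact simulation in batches}

Berenbrink, Hammer, Kaaser, Meyer, Penschuck, and Tran~\cite{berenbrink} solved
this problem in discrete time for population protocols, where each reaction has
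two reactants and two products. Among $n$ molecules, about $\sqrt n$
interactions pass before a \emph{collision}, in which some molecule is picked
for a second time. Their algorithm samples the length of this run, finds its
contents with a table of hypergeometric variates, and then simulates the
collision.

Petrack and Doty~\cite{pd} extended the method to all CRNs and to continuous
time. They pad the network with two new species until all reactions have the
same numbers of reactants and of products, and they derive the run-length
distribution for the resulting growing population. The duration of a batch is
then a sum of exponentials with different rates. They sample it using fast
polynomial arithmetic and adaptive rejection sampling, whose cost they take,
as an assumption, from an analysis of Wild and Gilks~\cite{wild}. A further
rejection step handles the batch that crosses time $t$.

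Other exact methods use bounds on the propensities that remain valid over many
reactions. These include ER-leaping~\cite{erleap}, the rejection-based algorithm
of Thanh, Priami, and Zunino~\cite{rssa}, and the $\tau$-splitting algorithm of
Solan and Getz~\cite{solan}, which recursively bisects time intervals. Solan and
Getz also prove a square-root speedup. Their bound is expressed through the
counts of the individual species and is stated for large counts, whereas the
theorem of~\cite{pd} allows some species to be scarce.

Several of our ingredients are borrowed. Drawing disjoint sets of reactants and
tabulating them with hypergeometric variates (Lemma~\ref{lem:contents}) is the
idea of~\cite{berenbrink}, in the higher-order form of~\cite{pd}. Adding idle
events to make a rate constant is \emph{uniformization}~\cite{jensen}. Beentjes
and Baker~\cite{beentjes} apply it to CRNs and reset the rate during the run,
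though they process real reactions singly. Timing a block of reactions with one
gamma variate appears in R-leaping~\cite{rleap}, and binomial interpolation of
Poisson counts in~\cite{anderson}. Writing a transition law as a convenient part
plus a remainder is the splitting technique of Markov chain
theory~\cite{nummelin}.

\subsection{Our contribution}

The main theorem of~\cite{pd} concerns a CRN with $q$ species and at most $o$
reactants per reaction. Suppose that $\ell$ reactions occur by time $t$, and
that each configuration along the way has between $\nmin$ and $\nmax$ molecules
and slowdown factor (Definition~\ref{def:slowdown}) at most $s$. The theorem
says that for each $p\in(0,\frac12]$ the configuration at time $t$ can be
sampled exactly in expected time
\begin{equation}\label{eq:pd}
O\!\left(\frac{(2q)^o\,s\,\ell\,\log\nmax}{\nmin^{\,p}}
+\nmax^{2p/3}\,\ell^{1/3}\log\nmax\right).
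\end{equation}
We prove this theorem with the better bound
\begin{equation}\label{eq:ours}
O\!\left(\frac{q^o\,s\,\ell}{\sqrt{\nmin}}+q^o\right).
\end{equation}
The first term of \eqref{eq:ours} is at most the first term of \eqref{eq:pd} for
every $p$. The additive $q^o$ is the cost of reading the network and running a
single batch. The algorithm of~\cite{pd} pays this cost too, and \eqref{eq:pd}
absorbs it whenever $s\ell\ge\nmin^p$, or whenever the CRN is fixed and
$\ell\ge1$. Since nothing corresponds to the second term of \eqref{eq:pd}, we
also settle the question in~\cite{pd} of whether the restriction
$\ell\ge n^{5/4}$ can be removed.

We work with the original network and never compute a run-length distribution.
The only results we import, beyond elementary probability, are the classical
generators for gamma, binomial, and hypergeometric variates.

\subsection{High-level overview of the algorithm}

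Two effects complicate a batch: molecules can take part more than once, and the
total rate drifts as the population changes. Over $\sqrt n$ reactions, each
effect accounts for only an $O(1/\sqrt n)$ fraction of the available rate. So we
first ignore both, and then restore the missing rate by subtraction.

Think of the molecules present at the start of a batch as a deck of cards. A
fast clock deals hands from the deck, and each hand may react. Neither dealt
cards nor products return to the deck. We run this clock slightly too slowly, so
that it never gives a reaction more than its true propensity. A second clock,
slower by a factor of order $\sqrt n$, fires each reaction at the difference
between its true propensity and the rate that the deals supply. The two rates
add up to the propensity, so the process is exact (Section~\ref{sec:scheduler}).

A batch ends when the slow clock rings or when $\Theta(\sqrt n)$ hands have been
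dealt. Until then only deals occur, at a constant rate, and so they can all be
sampled together (Section~\ref{sec:simulation}).

\section{Definitions}

\subsection{Preliminaries}

Let $\Lambda$ be a set of $q$ species. A \emph{configuration} is a multiset
$\vc\in\N^\Lambda$, and $\|\vc\|$ is its number of molecules. A \emph{reaction}
$\alpha=(\vr,\vp,k)$ has reactants $\vr\in\N^\Lambda$, products
$\vp\in\N^\Lambda$, and rate constant $k>0$. Executing it replaces $\vc$ by
$\vc-\vr+\vp$. A \emph{CRN} $\cC=(\Lambda,R)$ has a finite set $R$ of reactions.
In a fixed volume $v>0$, the \emph{propensity} of $\alpha$ is
\[
\rho_\vc(\alpha)=\kappa(\alpha)\binom{\vc}{\vr},
\qquad\text{where}\quad
\kappa(\alpha)=\frac{k}{v^{\|\vr\|-1}}
\quad\text{and}\quad
\binom{\vc}{\vr}=\prod_{A\in\Lambda}\binom{\vc(A)}{\vr(A)}.
\]
Let $\rho^\tot_\vc=\sum_{\alpha}\rho_\vc(\alpha)$, and call $\vc$
\emph{terminal} if this sum is $0$. Under \emph{Gillespie kinetics}, the next
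reaction comes after an exponential time of rate $\rho^\tot_\vc$ and,
independently of that time, is $\alpha$ with probability
$\rho_\vc(\alpha)/\rho^\tot_\vc$.

Let $o$ be the largest \emph{order} $\|\vr\|$ of a reaction. We assume $o\ge1$,
since otherwise the reactions are independent Poisson processes and one Poisson
variate per reaction suffices. Let $g\ge0$ be the least nonnegative bound on the
\emph{generativity} $\|\vp\|-\|\vr\|$, and put $w=o+g$. Let $\mu$ be the largest
number of reactions with the same reactants. Our hidden constants depend only on
$o$, $g$, and $\mu$, so $|R|=O(q^o)$. This matches~\cite{pd}, where $o$ and $g$
are constants and each multiset of reactants is handled in constant time.

We use the real-number model, with unit cost for arithmetic, rounding, $\exp$,
$\log$, $\log\Gamma$, and uniform random numbers, as the algorithm of~\cite{pd}
does.

\begin{fact}[{\cite[Chapters IX and X]{devroye}, \cite{hyper}}]\label{fact:variates}
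Exponential, gamma, Poisson, binomial, and hypergeometric variates can be sampled
exactly in expected time bounded by a constant that does not depend on their
parameters.
\end{fact}

A multinomial or multivariate hypergeometric variate with $i$ categories is a
sequence of $i$ binomial or hypergeometric variates, so it takes expected time
$O(i)$.

\subsection{Rate bounds and the slowdown factor}

Counting the $j$-element subsets of the molecules by their species gives
\begin{equation}\label{eq:vandermonde}
\sum_{\|\vr\|=j}\binom{\vc}{\vr}=\binom{\|\vc\|}{j}.
\end{equation}

\begin{defn}
Let $\kappa^\tot(\vr)$ be the sum of $\kappa(\alpha)$ over the reactions with
reactants $\vr$. Define
\[
K_j=\max_{\|\vr\|=j}\kappa^\tot(\vr)
\qquad\text{and}\qquad
F(n)=\sum_{j=0}^{o}K_j\binom nj .
\]
\end{defn}

The function $F$ is nondecreasing, and $\rho^\tot_\vc\le F(\|\vc\|)$ by
\eqref{eq:vandermonde}. The slowdown factor controls how loose this bound can
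be. We write $n^{\underline i}=n(n-1)\cdots(n-i+1)$.

\begin{defn}[\cite{pd}]\label{def:slowdown}
The \emph{slowdown factor} of a configuration $\vc$ with $\|\vc\|=n$ is
\[
S(\vc)=\frac{M\binom{2n}{o}}{\rho^\tot_\vc},
\qquad\text{where}\quad
M=\max_{\alpha=(\vr,\vp,k)\in R}\ \frac{\kappa(\alpha)}{n^{\underline{o-\|\vr\|}}}.
\]
We set $S(\vc)=\infty$ if any denominator is $0$.
\end{defn}

\paragraph{A note on normalization.}
In the notation of~\cite{pd},
$S(\vc)=\bar k^{\max}\binom{2n}{o}/(v^{o-1}\rho^\tot_\vc)$. This is the ratio
that their analysis describes, namely the total propensity of the padded network
over that of the original reactions. It also gives the value $S\approx4$ that
they report for $2X\to X+Y$ when only $X$ is present. Their displayed
definition, read with its first expression for the adjusted propensity, has the
denominator $\sum_\alpha (v^{\delta}/n^{\underline\delta})\rho_\vc(\alpha)$
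instead, where $\delta=o-\|\vr\|$. That cannot be intended for all $v$: in a
purely bimolecular network it multiplies $S$ by $v$, although changing $v$ there
only rescales time. In any case the displayed value is at least $S(\vc)$ if
$v\ge1$ and either $v\le n^{\underline o}$ or no reaction has order $0$, because
then each $v^\delta/n^{\underline\delta}\le v^{o-1}$. In that range our theorem
covers both readings.

\begin{lem}\label{lem:slowdown}
If $S(\vc)\le s$, then $F(\|\vc\|)\le \mu\,o!\,s\,\rho^\tot_\vc$.
\end{lem}

\begin{proof}
With $n=\|\vc\|$ we have
$K_j\le\mu M n^{\underline{o-j}}\le\mu\,o!\,M\binom{n}{o-j}$. Hence
\[
F(n)\le\mu\,o!\,M\sum_{j=0}^o\binom n{o-j}\binom nj
=\mu\,o!\,M\binom{2n}{o}=\mu\,o!\,S(\vc)\,\rho^\tot_\vc.\qedhere
\]
\end{proof}

\section{A scheduler with two clocks}\label{sec:scheduler}

This section describes a process that handles one event at a time and follows
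Gillespie kinetics. It serves only for the analysis; Section~\ref{sec:simulation}
shows how to skip through it.

\subsection{Batch parameters}

A batch that starts in a nonterminal configuration with $n$ molecules uses the
parameters
\begin{equation}\label{eq:parameters}
\begin{gathered}
m=1+\left\lfloor\frac{\sqrt n}{3w}\right\rfloor,\qquad
L=n-o(m-1),\qquad U=n+g(m-1),\\
a=F(L),\qquad b=F(U)-F(L).
\end{gathered}
\end{equation}
Here $m$ is the maximum number of deals, $L$ and $U$ bound the number of
molecules during the batch, and $a$ and $b$ are the rates of the two clocks.

\begin{lem}\label{lem:parameters}
We have $L>0$ or $L=n$, and moreover $a>0$ and $0\le b\le a/m$.
\end{lem}

\begin{proof}
Let $h=m-1$. If $h=0$, then $L=U=n$ and $b=0$. Otherwise $n\ge9w^2h^2$, so
$L-o\ge n-2wh\ge n/2$. For each $j\le o$,
\[
\binom Uj\Big/\binom Lj=\prod_{i=0}^{j-1}\left(1+\frac{wh}{L-i}\right)
\le\exp\frac{2w^2h}{n}\le\exp\frac{2}{9h}\le\exp\frac1{2m}\le1+\frac1m .
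\]
So in both cases $F(L)\le F(U)\le(1+1/m)F(L)$. Finally, $F(U)\ge F(n)>0$ because
the configuration is not terminal, and therefore $a>0$.
\end{proof}

\subsection{Deals and corrections}

Besides the configuration $\vc$, the scheduler keeps a multiset $\vd$, the
\emph{deck}. For a reaction $\alpha=(\vr,\vp,k)$ of order $j$, define
\[
\sigma_\vd(\alpha)=\kappa(\alpha)\,\theta_j\binom{\vd}{\vr},
\qquad\text{where}\quad
\theta_j=\binom Lj\Big/\binom{\|\vd\|}{j}
\quad(\text{and }\theta_j=0\text{ if }j>L).
\]
We will see that this is the rate at which deals execute $\alpha$.

\begin{algorithm}[ht]
\caption{Two-clock scheduler}\label{alg:scheduler}
While $\vc$ is not terminal, run a \emph{batch} as follows. Compute
\eqref{eq:parameters} with $n=\|\vc\|$, set $\vd=\vc$, and start two independent
Poisson clocks of rates $a$ and $b$.
\begin{itemize}
\item \textbf{Deal} (when the clock of rate $a$ rings).
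Choose $j\in\{0,\dots,o\}$ with probability $K_j\binom Lj/a$. Remove $j$
uniformly random molecules from $\vd$, and let $\vr$ be this \emph{hand}.
Execute at most one reaction on $\vc$, choosing each $\alpha$ with reactants
$\vr$ with probability $\kappa(\alpha)/K_j$.
\item \textbf{Correction} (when the clock of rate $b$ rings).
Execute at most one reaction on $\vc$, choosing each $\alpha\in R$ with
probability $(\rho_\vc(\alpha)-\sigma_\vd(\alpha))/b$.
\end{itemize}
The batch ends after its $m$th deal or its first correction, whichever comes
first.
\end{algorithm}

We call deals and corrections \emph{events}. An event need not execute a
reaction, but a hand leaves the deck whether or not it reacts. The next lemma
shows that both kinds of event are well defined.

\begin{lem}\label{lem:valid}
While a batch is in progress, $\vd\le\vc$ and $L\le\|\vd\|\le\|\vc\|\le U$.
Moreover, $\sigma_\vd(\alpha)\le\rho_\vc(\alpha)$ for every $\alpha$, and
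\[
\sum_{\alpha\in R}\bigl(\rho_\vc(\alpha)-\sigma_\vd(\alpha)\bigr)\le b .
\]
\end{lem}

\begin{proof}
The batch has so far had at most $m-1$ deals and no correction. A deal removes
from $\vd$ everything that it removes from $\vc$, lowers $\|\vd\|$ by at most
$o$, and raises $\|\vc\|$ by at most $g$. This proves the first claim. It follows
that $\theta_j\le1$, so $\theta_j\binom\vd\vr\le\binom\vc\vr$, which proves the
second. Using this nonnegativity and then \eqref{eq:vandermonde},
\begin{align*}
\sum_{\alpha\in R}\bigl(\rho_\vc(\alpha)-\sigma_\vd(\alpha)\bigr)
&=\sum_{j=0}^o\sum_{\|\vr\|=j}\kappa^\tot(\vr)
  \left[\binom\vc\vr-\theta_j\binom\vd\vr\right]\\
&\le\sum_{j=0}^oK_j\left[\binom{\|\vc\|}{j}-\binom Lj\right]
 =F(\|\vc\|)-F(L)\le b.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:exact}
The reactions executed by Algorithm~\ref{alg:scheduler}, together with their
times, follow Gillespie kinetics. Almost surely, a bounded time interval with
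finitely many reactions has finitely many events.
\end{lem}

\begin{proof}
The scheduler is a continuous-time Markov chain whose state consists of $\vc$,
$\vd$, $n$, and the number of deals in the current batch. Deals execute a
reaction $\alpha$ of order $j\le L$ at rate
\[
a\cdot\frac{K_j\binom Lj}{a}\cdot\frac{\binom\vd\vr}{\binom{\|\vd\|}j}
\cdot\frac{\kappa(\alpha)}{K_j}=\sigma_\vd(\alpha),
\]
and one of order $j>L$ at rate $0=\sigma_\vd(\alpha)$. Corrections execute
$\alpha$ at rate $\rho_\vc(\alpha)-\sigma_\vd(\alpha)$. (If $b=0$, this
difference is $0$ by Lemma~\ref{lem:valid}.) So in every state, $\alpha$ is
executed at total rate $\rho_\vc(\alpha)$.

The rest is the usual lumping argument. Start in any state with configuration
$\vc$. Until the next reaction, the chain stays in a finite set of states, those
of the current batch and of a new batch started from $\vc$. This gives the second
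claim. Let $u(x)$ be the probability that no reaction occurs in the next $x$
units of time. Each of these states has reaction rate $\rho^\tot_\vc$, so
$u'=-\rho^\tot_\vc u$. The next reaction is therefore $\alpha$, at time $x$, with
density $\rho_\vc(\alpha)\exp(-\rho^\tot_\vc x)$. This is the Gillespie rule, and
it depends on the state only through $\vc$. Now apply the strong Markov property
at each reaction.
\end{proof}

\section{Simulating with continuous time}\label{sec:simulation}

We now prove the main theorem. Fix $\nmin\ge1$ and $s>0$, and call a
configuration $\vc$ \emph{good} if $\|\vc\|\ge\nmin$ and $S(\vc)\le s$. The
execution is random, so the hypothesis of~\cite{pd} on its length and its
configurations can be read in two ways. We prove both.

\begin{thm}\label{thm:main}
Given a CRN, a volume, an initial configuration, and a time $t>0$,
Algorithm~\ref{alg:main} samples the configuration at time $t$ exactly according
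to Gillespie kinetics. Let $Z$ be its running time, and let $\mathcal G$ be the
event that every nonterminal configuration up to time $t$ is good.
\begin{enumerate}[label=(\alph*)]
\item If $\Pr[\mathcal G]=1$ and the expected number of reactions by time $t$ is
$\ell<\infty$, then
\[
\E[Z]=O\!\left(\frac{q^o s\ell}{\sqrt{\nmin}}+q^o\right).
\]
\item Without any assumption, for each integer $\ell\ge1$ the same bound holds
for $\E[Z\cdot\mathbf 1_{\mathcal G_\ell}]$, where $\mathcal G_\ell$ is the event
that $\mathcal G$ holds and at most $\ell$ reactions occur by time $t$.
\end{enumerate}
\end{thm}

If infinitely many reactions occur before time $t$, there is no configuration to
output. In that case our algorithm, like Gillespie's, does not halt. The theorem
follows from Lemma~\ref{lem:correct} (correctness) and Lemmas~\ref{lem:contents}
and~\ref{lem:count} (efficiency).

\subsection{Sampling the contents of a batch}

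\begin{lem}\label{lem:contents}
For any $D\le m$, the pair $(\vc,\vd)$ produced by the first $D$ deals of a batch
can be sampled in expected time $O(q^o)$.
\end{lem}

\begin{proof}
The hand sizes are independent and identically distributed, so one multinomial
variate gives the number of hands of each size. Given the sizes, the hands are
uniformly random disjoint subsets of the deck. We may therefore hand out their
molecules in any order.

For each size $j$, fill the hands of that size in $j$ rounds. Before round $i$,
they form at most $q^{i-1}$ groups according to the sequence of species they
hold, and we store only the size of each group. For each group in turn, remove
one molecule per hand from $\vd$. This is a single multivariate hypergeometric
variate, and it splits the group into $q$ subgroups. In total we use
$\sum_{j\le o}\sum_{i\le j}q^i=O(q^o)$ hypergeometric variates.

Adding up the final group sizes gives the number of hands equal to each $\vr$.
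One multinomial variate for each $\vr$ then gives the number of executions of
each reaction. These numbers determine the change in $\vc$.
\end{proof}

\subsection{The full algorithm}

\begin{algorithm}[ht]
\caption{Exact continuous-time simulation}\label{alg:main}
\textbf{Input:} a CRN, a volume $v$, a configuration $\vc$, and a time $t>0$.
Repeat:
\begin{enumerate}
\item If $\vc$ is terminal, output $\vc$ and halt. Otherwise compute
\eqref{eq:parameters} with $n=\|\vc\|$, and set $\vd=\vc$.
\item Sample $T_a$ from the gamma distribution with shape $m$ and rate $a$, and
$T_b$ from the exponential distribution with rate $b$ (with $T_b=\infty$ if
$b=0$). Let $T=\min(T_a,T_b,t)$.
\item If $T=T_a$, let $D=m$. Otherwise sample
$D\sim\mathrm{Binomial}(m-1,\,T/T_a)$. Apply $D$ deals to $(\vc,\vd)$ using
Lemma~\ref{lem:contents}.
\item If $T=t$, output $\vc$ and halt. If $T=T_b$, apply one correction.
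Subtract $T$ from $t$.
\end{enumerate}
\end{algorithm}

\begin{lem}\label{lem:correct}
Algorithm~\ref{alg:main} samples the configuration at time $t$ exactly according
to Gillespie kinetics.
\end{lem}

\begin{proof}
Consider one batch of the scheduler, cut off when the remaining time $t$ runs
out. The $m$th ring of the deal clock and the first ring of the correction clock
are independent and are distributed as $T_a$ and $T_b$. So the batch lasts for
time $T$, and ties have probability $0$. If $T=T_a$, the batch has $m$ deals.
Otherwise, given $T_a$ and $T_b$, the first $m-1$ rings of the deal clock are
distributed as independent uniform points of $[0,T_a]$, and the number of them
before $T$ is $\mathrm{Binomial}(m-1,T/T_a)$. The outcomes of the deals are
independent of both clocks. Thus one iteration has the same joint distribution
of duration and final configuration as one batch.

By induction, we can couple the two algorithms so that iterations coincide with
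batches. By Lemma~\ref{lem:exact} the scheduler follows Gillespie kinetics, and
it reaches time $t$ in finitely many batches exactly when finitely many reactions
occur by then.
\end{proof}

From now on we use this coupling, which defines the execution that
Algorithm~\ref{alg:main} simulates. It remains to count the batches.

\begin{lem}\label{lem:count}
Let $\tau\le t$ be a stopping time such that every configuration during
$[0,\tau)$ is good, and let $N$ be the number of reactions in $[0,\tau]$. The
expected number of batches that start before $\tau$ is at most
\[
1+C\cdot\E[N],\qquad\text{where}\quad C=\frac{6w\,\mu\,o!\,s}{\sqrt{\nmin}} .
\]
\end{lem}

\begin{proof}
Give each deal weight $1/m$ and each correction weight $1$. A completed batch has
weight at least $1$. So the number of batches that start before $\tau$ is at most
$1$ plus the total weight of the events in $[0,\tau]$.

Consider a state occupied before $\tau$. Its batch started in a good
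configuration, so $m\ge\sqrt{\nmin}/(3w)$. Lemmas~\ref{lem:parameters},
\ref{lem:valid}, and~\ref{lem:slowdown} give, in that order,
\[
\frac am+b\le\frac{2F(L)}{m}\le\frac{2F(\|\vc\|)}m\le C\rho^\tot_\vc .
\]
Divide by $a+b$. The left side becomes the expected weight of the next event, and
the right side becomes $C$ times the probability that this event executes a
reaction.

Whether the $i$th event lies in $[0,\tau]$ is determined by its time and by the
earlier events. Given the earlier events, its outcome is independent of its time.
So its expected contribution to the weight in $[0,\tau]$ is at most $C$ times its
expected contribution to $N$. Sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exactness is Lemma~\ref{lem:correct}. Given the past, an iteration takes expected
time $O(q^o)$. Indeed, the deals are covered by Lemma~\ref{lem:contents}, and the
other steps use a constant number of variates and $O(q+|R|)$ arithmetic
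operations. Whether a batch starts before a stopping time $\tau$ is also
determined by the past. For $\tau$ as in Lemma~\ref{lem:count}, the batches that
start before $\tau$ therefore take expected time $O(q^o(1+C\,\E[N]))$. Reading
the input and detecting a final terminal configuration add $O(q^o)$.

For (a), let $\tau$ be the smaller of $t$ and the first time at which the
configuration is not good. On $\mathcal G$, either $\tau=t$ or the configuration
at $\tau$ is terminal, so every batch starts before $\tau$. Also $\E[N]\le\ell$.

For (b), stop in addition at the $(\ell+1)$st reaction, if it comes earlier. Then
$N\le\ell+1\le2\ell$ always, and on $\mathcal G_\ell$ every batch again starts
before $\tau$.
\end{proof}

\section{Open Questions}

The factor $s$ remains, as it does in~\cite{pd}. It comes from hands that do not
react. For $2X\to X+Y$ with few copies of $X$, almost every hand is wasted, and
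the Gillespie algorithm is faster. Lemma~\ref{lem:exact} uses very little about
the deals beyond the fact that they never exceed the true propensities, so one
could try dealing with a bias toward scarce reactants. How far can this reduce
the dependence on $s$ while keeping the cost of a batch at $O(q^o)$?

We have analyzed the algorithm in the real-number model and have not implemented
it. It avoids the search through differences of large log-gamma values that
caused precision problems in~\cite{pd}, but a correction still subtracts nearly
equal rates. It would be useful to know what precision this requires, and how the
method performs in practice.

\begin{thebibliography}{99}

\bibitem{anderson}
D.~F. Anderson.
Incorporating postleap checks in tau-leaping.
\emph{J. Chem. Phys.} 128:054103, 2008.

\bibitem{rleap}
A.~Auger, P.~Chatelain, and P.~Koumoutsakos.
R-leaping: Accelerating the stochastic simulation algorithm by reaction leaps.
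\emph{J. Chem. Phys.} 125:084103, 2006.

\bibitem{beentjes}
C.~H.~L. Beentjes and R.~E. Baker.
Uniformisation techniques for stochastic simulation of chemical reaction networks.
\emph{J. Chem. Phys.} 150:154107, 2019.

\bibitem{berenbrink}
P.~Berenbrink, D.~Hammer, D.~Kaaser, U.~Meyer, M.~Penschuck, and H.~Tran.
Simulating population protocols in sub-constant time per interaction.
In \emph{ESA 2020}, LIPIcs 173, 16:1--16:22, 2020.

\bibitem{devroye}
L.~Devroye.
\emph{Non-Uniform Random Variate Generation}. Springer, 1986.

\bibitem{gillespie77}
D.~T. Gillespie.
Exact stochastic simulation of coupled chemical reactions.
\emph{J. Phys. Chem.} 81(25):2340--2361, 1977.

\bibitem{jensen}
A.~Jensen.
Markoff chains as an aid in the study of Markoff processes.
\emph{Skandinavisk Aktuarietidskrift} 36:87--91, 1953.

\bibitem{hyper}
V.~Kachitvichyanukul and B.~Schmeiser.
Computer generation of hypergeometric random variates.
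\emph{J. Stat. Comput. Simul.} 22:127--145, 1985.

\bibitem{erleap}
E.~Mjolsness, D.~Orendorff, P.~Chatelain, and P.~Koumoutsakos.
An exact accelerated stochastic simulation algorithm.
\emph{J. Chem. Phys.} 130:144110, 2009.

\bibitem{nummelin}
E.~Nummelin.
A splitting technique for Harris recurrent Markov chains.
\emph{Z. Wahrsch. Verw. Gebiete} 43:309--318, 1978.

\bibitem{pd}
J.~Petrack and D.~Doty.
Exactly simulating stochastic chemical reaction networks in sub-constant time per
reaction. arXiv:2508.04079, 2025.

\bibitem{solan}
R.~Solan and G.~Getz.
An exact tau-leaping method. arXiv:2509.12631, 2025.

\bibitem{rssa}
V.~H. Thanh, C.~Priami, and R.~Zunino.
Efficient rejection-based simulation of biochemical reactions with stochastic
noise and delays.
\emph{J. Chem. Phys.} 141:134116, 2014.

\bibitem{wild}
P.~Wild and W.~R. Gilks.
Algorithm AS 287: Adaptive rejection sampling from log-concave density functions.
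\emph{J. R. Stat. Soc. Ser. C} 42(4):701--709, 1993.

\end{thebibliography}

\end{document}
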